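# Group-like solutions of the Fay relations and the elliptic Kashiwara–Vergne group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schneps identified the alternal, push-invariant solutions of the Fay relations with the elliptic Kashiwara–Vergne Lie algebra. She also computed the correction terms for a linearization of the elliptic associator modulo $2\pi i$. We solve the Fay relations in all depths without linearizing, reducing, or assuming push-invariance, and we allow arbitrary linear correction terms. The group-like solutions with a given non-zero linear term and two given scalar invariants form a torsor under the prounipotent elliptic Kashiwara–Vergne group. The correction terms are forced to have the same shape as those of the elliptic associator, Euler's formula for even zeta values included. It follows that the shuffle and Fay relations of elliptic multizetas define a polynomial algebra. We also give closed Fay relations for every power series in the elliptic associator.

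## §0. Introduction

Enriquez's elliptic associator $A_\tau$ ([En1], [En2]) is a group-like series in two non-commuting variables $a,b$. Its coefficients are elliptic multizetas, and the three-term identity of the Kronecker function produces a family of *Fay relations* among them. This article determines all group-like series that satisfy relations of this kind.

Let $k$ be a commutative $\mathbb Q$-algebra, $T=k\langle\langle a,b\rangle\rangle$ and $t=[a,b]$. The *depth* is the degree in $b$. We use moulds as in [S], with one extra variable because $\log A_\tau$ contains a multiple of $a$. For $f\in T$, let $f(x_0,\dots,x_r)$ be the image of its depth $r$ part under
$$a^{n_0}ba^{n_1}\cdots ba^{n_r}\mapsto x_0^{n_0}\cdots x_r^{n_r}.$$
Put $u_i=x_{i-1}-x_i$ for $1\le i\le r$, put $u_0=x_r-x_0$, and set
$$f'(x_0,\dots,x_r)=\frac{f(x_0,\dots,x_r)}{u_1\cdots u_r}.$$
If $f$ is a series in the $\mathrm{ad}(a)^n(b)$, then $f(x_0,\dots,x_r)$ depends only on the $u_i$ and is the usual mould $ma(f)$. *Push-invariance* means invariance under cyclic permutations of $x_0,\dots,x_r$. In these variables (cf. [CLZ1]) the *Fay operator* is
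$$\mathcal F(B)(x_0,\dots,x_r)=\sum_{i=0}^rB(x_1,\dots,x_i,x_0,x_{i+1},\dots,x_r).\tag{0.1}$$
We study the *linearly corrected Fay relations*
$$\mathcal F(A')(x_0,\dots,x_r)=\sum_{i+j\le r-1}c_{ij}\,A'(x_{i+1},\dots,x_{r-j})+\rho_{r-1}\,A'(x_0)\qquad(r\ge1),\tag{0.2}$$
where the constants $c_{ij},\rho_n\in k$ are not prescribed. A **Fay series** is a group-like series with linear term $a$ that satisfies (0.2) for some choice of constants.

The Fay relations for elliptic multizetas were studied by Broedel, Matthes and Schlotterer [BMS]. Schneps [S] proved two theorems about them. First, the polynomial alternal push-invariant moulds $w$ with $\mathcal F(w')=k_r(u_2+\dots+u_r)$ form the elliptic Kashiwara–Vergne Lie algebra $\mathfrak{krv}_{ell}$ of [RS]. Second, she found the corrections for the Lie-like versions of $A_\tau$ and of the elliptic generating series modulo $2\pi i$. For the group-like versions she gave a recursive procedure.

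Explicit corrections for the unreduced values have since been obtained analytically by Katayama [K] and by Cao, Li and Zhou [CLZ2, Propositions 2.7 and 2.9]. The common solutions of the linearized Fay and shuffle relations were described in length two by Matthes [M] and, with the reflection relation, in length three in [CLZ1]. To our knowledge, the group-like solutions in all depths have not been described before.

**Outline of the article.**

In §1 we identify $\mathcal F$ with the operator $D$ on $T$ that deletes a factor $ab$ or $ba$ from a word in all possible ways, with sign $+$ or $-$ respectively. We then linearize (0.2) at $e^a$. The resulting single relation implies both of the conditions in Schneps's first theorem.

**Theorem A.** *Let $w$ be a Lie series of depth $r\ge1$ without linear term, and let $M=w'/(x_0-x_r)$. Suppose that*
$$\mathcal F\bigl((e^{x_0}-e^{x_r})M\bigr)=\sum_{i=0}^r\gamma_ie^{x_i}$$
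*with $\gamma_i\in k$, and with $\gamma_0=0$ if $r\le2$. Then $w$ is push-invariant and $\mathcal F(w')=\gamma_1(u_2+\dots+u_r)$.*

In §2 we derive the Fay relations algebraically for every elliptic associator. For $A_\tau$ the result is the following, where $Z(t)=\sum_{n\ge2}\zeta(n)t^{n-1}$.

**Theorem B.** *Write $A_\tau=e^{2\pi i\ell}$. Every power series $P$ in $\ell$ without constant term satisfies*
$$DP=Z(t)P-PZ(-t)-\pi\cot(\pi\ell)\,P.$$

The case $P=A_\tau-1$ is equivalent, through §1.1, to the formula of [CLZ2], and we claim no novelty for it. In §2.3 we use the general case and §1.2 to replace the recursions of [S, §3.3] by closed formulas.

The main result is proved in §3. Let $\mathfrak{krv}^+$ be the positive-degree part of $\mathfrak{krv}_{ell}$. Its exponential $KRV^+$ is a group of automorphisms of $T$ fixing $t$.

**Theorem C.** *(i) There is a Fay series $A_z$ over $\mathbb Q[z]$ such that, for every $k$, the map*
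$$k\times k\times KRV^+(k)\longrightarrow\{\text{Fay series over }k\},\qquad(\kappa,z,\Psi)\mapsto e^{\kappa t}\,\Psi(A_z)$$
*is a bijection.*

*(ii) A Fay series determines its constants, and its relations (0.2) necessarily take the form*
$$DA=\bigl(\kappa+Z(t)\bigr)A-AZ(-t)+\frac{\mu\,e^{\kappa t}}{2\sinh(\mu t/2)}-\frac1t.\tag{0.3}$$
*Here $\mu^2=-24z$ (only even powers of $\mu$ occur), and $Z(t)=\sum_{n\ge2}z_nt^{n-1}$ satisfies Euler's formula*
$$Z(t)-Z(-t)=\frac1t-\frac\mu2\coth\frac{\mu t}2.\tag{0.4}$$
*All values of $\kappa$, $z=z_2$, $z_3,z_5,z_7,\dots$ in $k$ occur.*

*(iii) If $k$ is a field, every group-like solution of (0.2) is either $e^{\kappa t}$ or the image of a Fay series under a substitution in $SL_2(k)$.*

Theorem C is an elliptic counterpart of the torsor theorems of Drinfeld [Dr] and Racinet [Ra], and we use their method of successive approximation. The solutions of the genus one Kashiwara–Vergne problem are known to form a torsor [AKKN], but they are pairs of series on which a commutator relation is imposed. Here there is only one series, and the existence of a partner is a conclusion (Corollary 3.4). Corollary 3.5 is the polynomiality statement of the abstract.

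We do not prove that every Fay series comes from an elliptic associator.

## §1. The Fay operator and the Kashiwara–Vergne Lie algebra

### §1.1. The Fay operator as a contraction

Set $\langle a,b\rangle=1=-\langle b,a\rangle$ and $\langle a,a\rangle=\langle b,b\rangle=0$. For letters $v,v',v_i$, define a continuous linear map $D$ and a continuous bilinear map $\eta$ by
$$D(v_1\cdots v_n)=\sum_{i=1}^{n-1}\langle v_i,v_{i+1}\rangle\,v_1\cdots v_{i-1}v_{i+2}\cdots v_n,\qquad \eta(fv,v'g)=\langle v,v'\rangle fg,$$
with $\eta(1,\cdot)=\eta(\cdot,1)=0$. These are the graded forms of Turaev's self-intersection map and intersection pairing ([MT], [Ma], [AKKN]).

Let $\varepsilon$ be the constant term and $S$ the antipode, and let $\sigma$ be any linear substitution of $a,b$. The definitions give
$$D(fg)=D(f)g+fD(g)+\eta(f,g),\tag{1.1.1}$$
$$\eta(fg,h)=f\eta(g,h)+\eta(f,h)\varepsilon(g),\qquad\eta(f,gh)=\eta(f,g)h+\varepsilon(g)\eta(f,h),\tag{1.1.2}$$
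$$DS=-SD,\qquad D\sigma=\det(\sigma)\,\sigma D,\qquad\sigma(t)=\det(\sigma)\,t.\tag{1.1.3}$$
We also have $Dt=2$ and $\eta(t,f)=\eta(f,t)=\varepsilon(f)-f$. By induction on powers of $t$, it follows that for $g\in k[[t]]$,
$$D(gf)=\frac{dg}{dt}f+gDf+\varepsilon(f)\frac{g-g(0)}t,\tag{1.1.4}$$
and symmetrically for $fg$.

**Lemma 1.1.** *For every $f\in T$ and $r\ge1$,*
$$(Df)'(x_1,\dots,x_r)=\mathcal F(f')(0,x_1,\dots,x_r).$$
*For a group-like $A$, the relations (0.2) are equivalent to*
$$DA=\sum_{i,j\ge0}c_{ij}\,t^iAt^j+\rho(t),\qquad\rho(t)=\sum_{n\ge0}\rho_nt^n.\tag{1.1.5}$$

*Proof.* Suppose the $j$-th letter $b$ of a word lies in a maximal factor $a^mba^n$. The deletions involving this letter replace the factor by $a^{m+n-1}$, with total coefficient $\delta_{n,0}-\delta_{m,0}$. Writing $f_j=f(x_1,\dots,x_j,0,x_{j+1},\dots,x_r)$, we get
$$(Df)(x_1,\dots,x_r)=\sum_{j=1}^r\frac{f_j-f_{j-1}}{x_j}=\frac{f_0}{0-x_1}+\sum_{j=1}^{r-1}\frac{(x_j-x_{j+1})f_j}{(x_j-0)(0-x_{j+1})}+\frac{f_r}{x_r-0}.$$
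Dividing by $\prod_{j=1}^{r-1}(x_j-x_{j+1})$ gives the first statement.

Since $(t^iAt^j)'(x_1,\dots,x_r)=A'(x_{i+1},\dots,x_{r-j})$, equation (1.1.5) is (0.2) at $x_0=0$. Let $\lambda$ be the coefficient of $a$ in $A$. Then $\log A-\lambda a$ is a series in the $\mathrm{ad}(a)^n(b)$, so adding $h$ to all the $x_i$ multiplies both sides of (0.2) by $e^{\lambda h}$. Thus the case $x_0=0$ implies the general case. ◇

By (1.1.3), the relations are invariant under $SL_2$. In particular it makes no difference whether depth is counted in $b$, as in [S], or in $a$, as in [BMS] and [CLZ2].

**Lemma 1.2.** *If $A$ is group-like, then $\eta(A,A)=DA-A\,S(DA)\,A$.*

*Proof.* Expanding $\eta(A,AA^{-1})=0$ gives $\eta(A,A^{-1})=-\eta(A,A)A^{-1}$. Also $D(A^{-1})=D(SA)=-S(DA)$. Substitute both in the expansion (1.1.1) of $D(AA^{-1})=0$. ◇

### §1.2. The elliptic Kashiwara–Vergne group

The following lemma is standard.

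**Lemma 1.3.** *Let $w$ be a Lie series without linear term. Then $w$ is push-invariant if and only if there is a derivation $\psi$ such that $\psi(a)=w$, $\psi(t)=0$, and $\psi(b)$ is a Lie series without linear term. This $\psi$ is unique. If $w$ has depth $r$, then $\psi$ raises depth by $r$.*

*Proof.* We must solve $[w,b]+[a,q]=0$, and we may work one depth at a time. For $w$ of depth $r$ the equation reads
$$w(x_0,\dots,x_r)-w(x_1,\dots,x_{r+1})+(x_0-x_{r+1})\,q(x_0,\dots,x_{r+1})=0.$$
It is solvable exactly when $w$ is cyclically invariant. The map $\mathrm{ad}(a)$ is injective in positive depth and preserves the Poincaré–Birkhoff–Witt decomposition of $T$. Hence $q$ is unique and is a Lie series. ◇

**Definition 1.4.** Let $\mathfrak{krv}^+(k)$ be the module of derivations $\psi$ as in Lemma 1.3 such that
$$D\psi(a)=[\phi_\psi(t),a]\quad\text{for some }\phi_\psi\in tk[[t]].$$

By Lemma 1.1, this says that $\mathcal F(\psi(a)')=k_r(u_2+\dots+u_r)$, where $\phi_\psi=-\sum k_rt^{r-1}$. By [S, Theorem A], $\mathfrak{krv}^+$ is therefore the completed positive-degree part of $\mathfrak{krv}_{ell}$. It is defined by rational linear equations that are homogeneous in $a$ and in $b$.

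The series $\phi_\psi$ is even. Indeed, $S$ fixes $D\psi(a)$ by (1.1.3), and it sends $[\phi(t),a]$ to $[\phi(-t),a]$.

The next statement is a version of the relation between divergence and self-intersection in [AKKN]. The first step of its proof follows [MT].

**Proposition 1.5.** *If $\psi\in\mathfrak{krv}^+(k)$, then $[D,\psi]=\mathrm{ad}\,\phi_\psi$. Consequently $\Psi=e^\psi$ satisfies*
$$D\Psi(f)=\Psi(Df)+[\phi_\psi,\Psi(f)]\qquad(f\in T).\tag{1.2.1}$$

*Proof.* The pairing $\eta_1(f,g)=\psi\eta(f,g)-\eta(\psi f,g)-\eta(f,\psi g)$ satisfies (1.1.2), because $\varepsilon\psi=0$. From $\psi(t)=0$ and $\eta(t,g)=\varepsilon(g)-g$ we obtain
$$0=\eta_1(t,g)=a\,\eta_1(b,g)-b\,\eta_1(a,g).$$
Thus $\eta_1(a,g)=\eta_1(b,g)=0$, and so $\eta_1=0$.

By (1.1.1), $\theta=[D,\psi]-\mathrm{ad}\,\phi_\psi$ is then a derivation. It kills $a$ and $t$, so $\theta(b)$ commutes with $a$. Since $\psi(b)$ has only terms of depth at least $2$, $\theta(b)$ has no depth $0$ part. Hence $\theta=0$.

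Finally, $\psi$ commutes with $\mathrm{ad}\,\phi_\psi$. Therefore $D\psi^n=\psi^nD+n\,\mathrm{ad}(\phi_\psi)\psi^{n-1}$, which gives (1.2.1). ◇

The proposition shows that $\mathfrak{krv}^+$ is stable under brackets and under conjugation by $GL_2$. We write $KRV^+(k)=\exp\mathfrak{krv}^+(k)$ for the corresponding prounipotent group.

### §1.3. Proof of Theorem A

Put $X_i=e^{x_i}$ and $C=\sum\gamma_iX_i$, and write
$$M_0=M(x_0,\dots,x_r),\qquad M_1=M(x_1,\dots,x_r,x_0),\qquad N=\sum_{i=1}^{r-1}M(x_1,\dots,x_i,x_0,x_{i+1},\dots,x_r).$$
The hypothesis is
$$(X_0-X_r)M_0+(X_1-X_0)M_1+(X_1-X_r)N=C.\tag{1.3.1}$$

Since $Sw=-w$, we have $M(-y_r,\dots,-y_0)=(-1)^{r-1}M(y_0,\dots,y_r)$. Apply the substitution $(x_0,x_1,\dots,x_r)\mapsto(-x_0,-x_r,\dots,-x_1)$ to (1.3.1). This gives a second equation in the same three unknowns:
$$(X_r^{-1}-X_0^{-1})M_0+(X_0^{-1}-X_1^{-1})M_1+(X_r^{-1}-X_1^{-1})N=(-1)^{r-1}C^*,$$
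where $C^*=\gamma_0X_0^{-1}+\sum_{i=1}^r\gamma_{r+1-i}X_i^{-1}$. Multiply it by $X_1X_r$ and subtract it from (1.3.1). The term $N$ cancels, leaving
$$M_0-M_1=K:=\frac{X_0\,Q}{(X_0-X_1)(X_0-X_r)},\qquad Q=C+(-1)^rX_1X_rC^*.\tag{1.3.2}$$
If $C=0$, this already proves push-invariance. For the general case we need the following lemma, which is proved in Appendix A.

**Lemma 1.6.** *Under the hypotheses of Theorem A, $C=\gamma_1(X_1-X_r)$, and $\gamma_1=0$ if $r$ is even or $r=1$.*

The lemma gives $Q=0$, so $M_0=M_1$. Hence $M$ and $w=-u_0\cdots u_rM$ are push-invariant. For $r\ge2$, equation (1.3.1) now reduces to $M_0+N=\gamma_1$. For every $r$ we conclude that
$$\mathcal F(w')=(x_0-x_r)M_0+(x_1-x_0)M_1+(x_1-x_r)N=\gamma_1(x_1-x_r).$$
Since $x_1-x_r=u_2+\dots+u_r$, this proves Theorem A. ◇

## §2. The Fay relations of an elliptic associator

### §2.1. Enriquez's equation

Let $k$ be a field of characteristic zero, and let $(\mu,\Phi)$ be a Drinfeld associator over $k$ with $\mu\ne0$. Modulo the second derived algebra we can write $\log\Phi(X,Y)=\beta(\mathrm{ad}X,\mathrm{ad}Y)[X,Y]$. By [En3] there is a series $G(x)=\exp\sum_{n\ge2}z_nx^n/n$ such that
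$$1+xy\,\beta(x,y)=\frac{G(x)G(y)}{G(x+y)},\qquad G(x)G(-x)=\frac{\mu x}{2\sinh(\mu x/2)}.\tag{2.1.1}$$
For $(2\pi i,\Phi_{KZ})$ one has $z_n=\zeta(n)$. Put $Z(x)=\sum z_nx^{n-1}$. Then (0.4) holds, and $\beta(x,0)=\beta(0,x)=-Z(x)/x$.

The Lie algebra $\bar{\mathfrak t}_{1,3}$ has generators $a_i,b_i$ for $i=1,2,3$. Its relations, for distinct $i,j,l$, are
$$\sum a_i=\sum b_i=0,\qquad[a_i,a_j]=[b_i,b_j]=0,$$
$$[b_i,a_j]=[b_j,a_i]=:t_{ij},\qquad[a_l,t_{ij}]=[b_l,t_{ij}]=0.$$
Write $f^{(i)}=f(a_i,b_i)$. If $(\mu,\Phi,A_+,A_-)$ is an elliptic associator [En1], then by definition each of the two group-like series $H=e^{\pm\mu t/2}A_\pm$ satisfies
$$H^{(3)}\,\Phi(t_{13},t_{12})\,H^{(2)}\,\Phi(t_{23},t_{13})\,H^{(1)}\,\Phi(t_{12},t_{23})=1.\tag{2.1.2}$$

We normalize the pair $(A_\tau,B_\tau)$ as in [S], by putting $x=b/2\pi i$ and $y=2\pi i\,a$ in the series of [En2]. By [En2, §1.2.2], this pair satisfies (2.1.2) with $(2\pi i,\Phi_{KZ})$, and also
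$$A_\tau B_\tau A_\tau^{-1}B_\tau^{-1}=e^{-2\pi it}.\tag{2.1.3}$$
The linear term of $A_\tau$ is $-2\pi i\,a$.

### §2.2. From Enriquez's equation to the Fay relations

We read (2.1.2) to first order in $t_{13}$. The idea of detecting self-intersections in this way is due to Massuyeau [Ma]; see [T] for higher genus.

**Theorem 2.1.** *Every group-like solution $H$ of (2.1.2) satisfies (0.3) with $\kappa=0$.*

*Proof.* Let $V=T\otimes k[\xi]/(\xi^2)$, with $\xi$ of degree $2$. For $v\in\{a,b\}$, define $\xi$-linear operators of degree $1$ by
$$v_1f=vf,\qquad v_3f=-fv+\xi\,\eta(f,v),\qquad v_2=-v_1-v_3.$$
For $g\in k[[t]]$, let $E_g$ be the operator $f\mapsto\xi\,\varepsilon(f)g$.

By (1.1.2), $[v_1,v'_3]=-\langle v,v'\rangle E_1$. This gives all the quadratic relations of $\bar{\mathfrak t}_{1,3}$, with $t_{13}=E_1$. These relations and the Jacobi identity imply $[v_1,t_{23}]=[v_2,t_{13}]=[v_3,t_{12}]$. The middle bracket vanishes because $v_2E_1=E_1v_2=0$. So $V$ is a module over the completion of $\bar{\mathfrak t}_{1,3}$.

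Modulo $\xi$, the operators $t_{12}$ and $t_{23}$ are $f\mapsto tf$ and $f\mapsto-ft$. Hence
$$[t_{12},E_g]=E_{tg},\qquad[t_{23},E_g]=-E_{tg},\qquad E_gE_h=0.$$
The brackets $[t_{12},t_{23}]$, $[t_{23},t_{13}]$ and $[t_{13},t_{12}]$ coincide in $\bar{\mathfrak t}_{1,3}$, so they all act as $-E_t$. Put $\rho=(G(t)G(-t)-1)/t$. Then (2.1.1) yields
$$\Phi(t_{13},t_{12})=1+E_{Z(t)},\qquad\Phi(t_{12},t_{23})=1+E_\rho,\qquad\Phi(t_{23},t_{13})=1-E_{Z(-t)}.$$

By (1.1.1), $v_3(1-\xi D)f=-(1-\xi D)(fv)$. Therefore $H^{(3)}(1-\xi D)f=(1-\xi D)(fH^{-1})$. Moreover $H^{(2)}\cdot1=1$.

Rotate (2.1.2) so that $H^{(2)}$ is the rightmost factor, and apply it to $1\in V$. The coefficient of $\xi$ gives
$$H\bigl(-D(H^{-1})+Z(t)H^{-1}+\rho\bigr)-Z(-t)=0.$$
Solve for $D(H^{-1})$ and apply $S$. Since $\rho$ is odd, the result is $DH=Z(t)H-HZ(-t)+\rho$. ◇

By (1.1.4), $A_\pm$ satisfies (0.3) with $\kappa=\mp\mu/2$. For $A_\tau$, with $B_r$ the Bernoulli numbers ($B_1=-\frac12$), the relations read
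$$\begin{aligned}\mathcal F(A'_\tau)(x_0,\dots,x_r)={}&\sum_{n=2}^r\zeta(n)\Bigl(A'_\tau(x_n,\dots,x_r)+(-1)^nA'_\tau(x_1,\dots,x_{r-n+1})\Bigr)\\&-\pi i\,A'_\tau(x_1,\dots,x_r)+\frac{(2\pi i)^rB_r}{r!}\,A'_\tau(x_0).\end{aligned}\tag{2.2.1}$$

### §2.3. Functions of the associator and reduction modulo $2\pi i$

Theorem B is the case $A=A_\tau$ of the following statement.

**Theorem 2.2.** *Let $A=e^{\mu\ell}$ be the component $A_+$ of an elliptic associator. Every power series $P$ in $\ell$ without constant term satisfies*
$$DP=Z(t)P-PZ(-t)-\frac\mu2\coth\Bigl(\frac{\mu\ell}2\Bigr)P.$$

*Proof.* Put $U=A-1$. By linearity and continuity it suffices to show that for $n\ge1$,
$$D(U^n)=Z(t)U^n-U^nZ(-t)-\tfrac\mu2(A+1)U^{n-1}.$$
For $n=1$ this is (0.3) with $\kappa=-\mu/2$, rewritten using (0.4). Lemma 1.2 then gives
$$\eta(U,U)=-U\bigl(Z(t)-Z(-t)\bigr)U+\tfrac\mu2(A+1)U.$$
The formula follows by induction from $D(U^{n+1})=D(U^n)U+U^nDU+U^{n-1}\eta(U,U)$. ◇

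The reduced associator $\bar A_\tau$ of [S] is $e^\ell$ modulo $2\pi i$. Let $Z_o=\sum_{n\ge3\text{ odd}}\zeta(n)t^{n-1}$. Modulo $2\pi i$, both $Z(t)$ and $Z(-t)$ become $Z_o$, and $\pi\ell\cot(\pi\ell)$ becomes $1$. Hence
$$D\log\bar A_\tau=[Z_o,\log\bar A_\tau]-1,\qquad D\bar A_\tau=[Z_o,\bar A_\tau]-\frac{\bar A_\tau-1}{\log\bar A_\tau}.$$

The reduced elliptic generating series is $\bar E_\tau=e^\psi(a)$, for a derivation $\psi$ of the free Lie algebra that kills $t$. In our notation, [S, Theorem 3.1] states that $D\psi(a)=[Z_o,a]$. The linear part of $\psi$ lies in $\mathfrak{sl}_2$ and commutes with $D$, so Proposition 1.5 still applies. It gives
$$D\bar E_\tau=[Z_o,\bar E_\tau].$$
For example, $\mathcal F(\bar E'_\tau)=-\zeta(3)(u_2+u_3)$ in depth $3$. This is the value forced by [S, Theorem 3.1], although the table in [S, §3.3] lists $0$.

## §3. All group-like solutions of the Fay relations

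### §3.1. Transitivity

The constants of a Fay series $A$ are unique. Indeed, the new constants in the depth $r$ relation (0.2) appear only in the sum
$$\rho_{r-1}e^{x_0}+\sum_{i=1}^rc_{i-1,r-i}\,e^{x_i},\tag{3.1.1}$$
and the exponentials are linearly independent. By induction, these constants are polynomials over $\mathbb Q$ in the coefficients of $A$ of depth at most $r$.

By (1.2.1), $KRV^+(k)$ acts on Fay series and leaves $\rho(t)$ unchanged.

**Theorem 3.1.** *Let $A$ and $A_1$ be Fay series over $k$ with the same $\rho_0$ and the same $\rho_1$.*

*(i) If they agree in depths $<r$, then the depth $r$ part of $\log A_1-\log A$ equals $\psi(a)$ for some $\psi\in\mathfrak{krv}^+(k)$.*

*(ii) There is a unique $\Psi\in KRV^+(k)$ with $A_1=\Psi(A)$.*

*Proof.* Both series equal $e^a$ in depth $0$, so we may take $r\ge1$.

(i) Let $w$ be this depth $r$ part. It is a Lie series without linear term. The depth $r$ part of $A_1-A$ is $\sum_{m,n}a^mwa^n/(m+n+1)!$. With $M=w'/(x_0-x_r)$, this means
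$$(A_1-A)'(x_0,\dots,x_r)=(e^{x_0}-e^{x_r})M.$$

Subtract the two depth $r$ relations (0.2). Their right-hand sides involve only depths $<r$, and the constants determined in depths $<r$ agree. So only the difference of the sums (3.1.1) remains. Its coefficient of $e^{x_0}$ is zero when $r\le2$, by hypothesis. Theorem A and Lemma 1.3 now give (i).

(ii) The derivation $\psi$ in (i) raises depth by $r$, so $e^\psi(A)$ agrees with $A_1$ in depths $\le r$. Repeat this for $r=1,2,\dots$. The product of the automorphisms obtained converges in $KRV^+(k)$ to the required $\Psi$.

Suppose $e^\psi$ fixes $A$ and $\psi\ne0$. Then the lowest-depth component of $\psi$ kills $a$, which contradicts the uniqueness in Lemma 1.3. ◇

### §3.2. A rational solution and the proof of Theorem C

By (1.1.3), a linear substitution of determinant $d$ preserves the shape of (1.1.5). It multiplies $c_{ij}$ by $d^{i+j+1}$ and $\rho_n$ by $d^{n+1}$. Inversion $A\mapsto A^{-1}$ also preserves this shape, and it replaces $\rho(t)$ by $-\rho(-t)$.

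Rescale $a$ and $b$ in $e^{\pi it}A_\tau$ so that the linear term becomes $a$ and $d^2\zeta(2)=1$. By Theorem 2.1, we obtain a complex Fay series $A^{an}$ satisfying (0.3) with $\kappa=0$ and $z_n=d^n\zeta(n)$. In particular it has $\rho_0=0$ and $\rho_1=1$.

**Lemma 3.2.** *The orbit of $A^{an}$ under $KRV^+(\mathbb C)$ contains a series $A^\circ$ whose logarithm has rational coefficients, is odd in $a$ and is even in $b$.*

*Proof.* Let $W$ be the group of order $4$ generated by $f(a,b)\mapsto f(a,-b)$ and $f(a,b)\mapsto-f(-a,b)$, acting on logarithms. By the remarks above, $W$ preserves the set of Fay series with $\rho_0=0$ and $\rho_1=1$.

Suppose that $A$ lies in the orbit, and that $\log A$ is rational and $W$-invariant in depths $<r$. Let $f$ be its depth $r$ part. For $g\in W$, apply Theorem 3.1(i) over $\mathbb C\otimes_{\mathbb Q}\mathbb C$ to $A\otimes1$ and $1\otimes gA$. This gives
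$$1\otimes gf-f\otimes1\in\mathfrak{krv}^+(\mathbb C\otimes_{\mathbb Q}\mathbb C)\cdot a.$$
Choose a $\mathbb Q$-linear map $p:\mathbb C\to\mathbb Q$ with $p(1)=1$. Apply $\mathrm{id}\otimes p$ to the coefficients and average over $W$. Since $\mathfrak{krv}^+$ is defined by rational linear equations, we get
$$\frac14\sum_{g\in W}p(gf)-f=\psi(a)\quad\text{for some }\psi\in\mathfrak{krv}^+(\mathbb C).$$
Then $\log e^\psi(A)$ is rational and $W$-invariant in depths $\le r$. Passing to the limit gives $A^\circ$. ◇

*Proof of Theorem C.* Define $A_z=A^\circ(a,\sqrt z\,b)$. Its coefficients lie in $\mathbb Q[z]$, and by §3.1 so do its constants. It is a Fay series with $\rho_0=0$ and $\rho_1=z$.

By (1.1.4), $e^{\kappa t}A_z$ is a Fay series with $\rho_0=\kappa$ and $\rho_1=z+\kappa^2/2$. Each pair $(\rho_0,\rho_1)\in k^2$ arises exactly once in this way. So (i) follows from Theorem 3.1(ii).

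Since $\phi_\psi$ is even, (1.2.1) shows that $e^\psi$ preserves the form (0.3), (0.4), replacing $Z$ by $Z+\phi_\psi$. Rescaling and multiplication by $e^{\kappa t}$ also preserve this form. It holds for $A^{an}$, so it holds for $A^\circ$, for $A_z$, and by (i) for every Fay series.

It remains to realize all values of the odd constants. These vanish for $A^\circ$, because $A^\circ$ is even in $b$ and its constants are unique. Writing $A^{an}=e^\psi(A^\circ)$, we therefore have
$$\phi_\psi=\sum_{n\ge3\text{ odd}}d^n\zeta(n)\,t^{n-1}.$$
For odd $n\ge3$, the coefficient of $t^{n-1}$ in $\phi$ is a rational linear form on the degree $2n$ part of $\mathfrak{krv}^+$. It is non-zero because $\zeta(n)\ne0$. Hence, over any $k$, every even series without constant term is of the form $\phi_\psi$. This proves (ii).

Over a field, $SL_2$ moves any non-zero linear term to $a$. Thus (iii) follows from the next lemma, which is proved in Appendix B. ◇

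**Lemma 3.3.** *Over a field, a group-like solution of (1.1.5) without linear term is of the form $e^{\kappa t}$.*

### §3.3. Consequences

The first consequence is that the Fay relations of $A_\tau$ alone imply the existence of a partner as in (2.1.3).

**Corollary 3.4.** *Let $A$ be a complex group-like series with linear term $-2\pi i\,a$ that satisfies (2.2.1). Then $A=\Psi(A_\tau)$ for a unique $\Psi\in KRV^+(\mathbb C)$. The series $B=\Psi(B_\tau)$ satisfies the Fay relations of $B_\tau$, and $ABA^{-1}B^{-1}=e^{-2\pi it}$.*

*Proof.* Rescale $a$ and apply Theorem 3.1 to obtain $\Psi=e^\psi$. All the constants of $A$ and $A_\tau$ agree, so $\phi_\psi=0$. Thus $\Psi$ commutes with $D$ and fixes $t$. ◇

Next, let $\omega(n_1,\dots,n_r)$, with $n_i\ge0$, be symbols, and put
$$A=1+\sum\omega(n_1,\dots,n_r)\,\mathrm{ad}(a)^{n_1}(b)\cdots\mathrm{ad}(a)^{n_r}(b).$$
Define the algebra $\mathcal E$ of *formal elliptic multizetas* to be the commutative $\mathbb Q$-algebra generated by these symbols and by $c_{ij},\rho_n$. Its relations are $\omega(0)=1$, $\omega(1)=0$, the shuffle relations and (0.2). The *reflection relation* is $A(-a,-b)=A(a,b)^{-1}$.

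**Corollary 3.5.** *With $\vee$ denoting the graded dual,*
$$\mathcal E\simeq\mathbb Q[z]\otimes\mathrm{Sym}\bigl((\mathfrak{krv}^+)^\vee\bigr).$$
*Imposing the reflection relation replaces $\mathfrak{krv}^+$ by its even-degree part. In both cases the relations generate a prime ideal, and the quotient is a polynomial algebra.*

*Proof.* The shuffle relations say that $A$ is group-like. After the substitution $a\mapsto-b$, $b\mapsto a$, homomorphisms $\mathcal E\to k$ correspond to Fay series whose logarithm has no term in $t$.

In $\log\bigl(e^{\kappa t}\Psi(A_z)\bigr)$ that term is $\kappa t$. Indeed, $\log A_z$ is odd, and $\mathfrak{krv}^+$ has no element of degree $1$ because $Dt\ne0$. By Theorem C, $\mathcal E$ therefore represents the functor $k\mapsto k\times\mathfrak{krv}^+(k)$.

Reflection says that $e^\psi(\log A_z)$ is odd. By the uniqueness of $\psi$, this holds exactly when $\psi$ commutes with $(a,b)\mapsto(-a,-b)$, that is, when $\psi$ has only components of even degree. ◇

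In particular, reflection follows from the other relations if and only if $\mathfrak{krv}^+$ has no odd-degree part. We leave this linear question open.

**Remark.** Push-invariance fails if either of our two assumptions is dropped.

- The Lie polynomial $[b,[b,a]]$ is killed by $D$ but is not push-invariant. So Theorem A has no analogue for the Lie-like relation $\mathcal F(w')=0$.
- Let $A=\exp(a+[t,[t,a]])$. The closed algebra generated by $a,t$ is stable under $D$, and it is also generated by $A-1$ and $t$. Thus $DA$ is a series in $A-1$ and $t$, although $[t,[t,a]]$ is not push-invariant. So arbitrary non-linear corrections cannot be allowed in (1.1.5).

## Appendix A: Proof of Lemma 1.6

For $r=1$, the left-hand side of (1.3.1) is symmetric in $x_0,x_1$. Hence $\gamma_1=\gamma_0=0$.

Let $r\ge2$ and $s=(-1)^r$. By (1.3.2), the sum of $K$ over the cyclic permutations of $X_0,\dots,X_r$ is zero. This is an identity of rational functions in the $X_i$. Only two of its terms have a pole along $X_0=X_1$. Multiplying by $X_0-X_1$ and setting $X_0=X_1=1$ gives
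$$\frac{Q(1,1,X_2,\dots,X_r)}{1-X_r}=\frac{Q(1,X_2,\dots,X_r,1)}{1-X_2}.\tag{A.1}$$

If $r\ge3$, the numerator on the left must vanish at $X_r=1$. That is,
$$(1+s)(\gamma_0+\gamma_1+\gamma_r)+\sum_{i=2}^{r-1}\bigl(\gamma_iX_i+s\gamma_{r+1-i}X_i^{-1}\bigr)=0.\tag{A.2}$$
Hence $\gamma_i=0$ for $1<i<r$. For every $r\ge2$ we therefore have
$$Q=\gamma_0\Bigl(X_0+s\frac{X_1X_r}{X_0}\Bigr)+(1+s)(\gamma_1X_1+\gamma_rX_r).$$

*Suppose $r$ is even.* Setting $X_2=X_r=0$ in (A.1) gives $\gamma_1=\gamma_r$, so
$$K=\gamma_0+(\gamma_0+2\gamma_1)\frac{X_0(X_1+X_r)}{(X_0-X_1)(X_0-X_r)}.$$
If $r\ge4$, then $\gamma_0+2\gamma_1=0$ by (A.2). The cyclic sum of $K$ is then $(r+1)\gamma_0$, so $\gamma_0=\gamma_1=0$.

If $r=2$, the cyclic sum of the fraction is $-1$, so that of $K$ is $2(\gamma_0-\gamma_1)$. As $\gamma_0=0$ by hypothesis, again $C=0$.

*Suppose $r\ge3$ is odd.* Then
$$K=\gamma_0\,\frac{X_0^2-X_1X_r}{(X_0-X_1)(X_0-X_r)}=\frac{\gamma_0X_0}{X_0-X_r}-\frac{\gamma_0X_1}{X_1-X_0}.$$
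By (1.3.2), the function $M-\gamma_0/(1-e^{u_0})$ is invariant under cyclic permutations of $u_0,\dots,u_r$. Its sum over all permutations of $u_1,\dots,u_r$ is therefore symmetric in $u_0,\dots,u_r$. Since $M$ is alternal, this sum equals $-r!\,\gamma_0/(1-e^{u_0})$. It follows that $\gamma_0=0$, and so $M_0=M_1$.

Now (1.3.1) becomes
$$M_0+N=\frac{\gamma_1X_1+\gamma_rX_r}{X_1-X_r}.$$
The left-hand side is the sum of the cyclically invariant function $M$ over the $r$ ways of inserting $x_0$ into the cyclic word $x_1\cdots x_r$. It is therefore invariant under cyclic permutations of $x_1,\dots,x_r$. As $r\ge3$, the right-hand side can have no pole along $X_1=X_r$. Thus $\gamma_r=-\gamma_1$. ◇

## Appendix B: Proof of Lemma 3.3

By (1.1.4), we may multiply $A$ by some $e^{-\kappa t}$ and assume that $\log A$ has no term of degree $\le2$. Suppose $A\ne1$, and let $f$ be the lowest-degree part of $\log A$. It has degree $n\ge3$.

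Order words of equal length lexicographically, with $a<b$. The smallest word $v$ occurring in the Lie polynomial $f$ is a Lyndon word [Re, Theorem 5.1]. So $v=asb$ with $s$ non-empty, and $v$ is not a power of $ab$.

Write $f=f_aa+f_bb=af^a+bf^b$, so that $\eta(f,f)=f_af^b-f_bf^a$. Every word of $f_a$ is greater than $as$. The smallest words of $f_b$ and $f^a$ are $as$ and $sb$. Hence $\eta(f,f)\ne0$, and its smallest word is $assb$.

By Lemma 1.2 and (1.1.5), $\eta(A,A)$ is a non-commutative series in $A-1$ and $t$. The words $v$ and $ab$ do not commute, so they generate a free monoid. Distinct monomials in $f,t$ therefore have distinct smallest words. Comparing lowest-degree parts, we find that $\eta(f,f)$ is a polynomial in $f,t$, and that $assb$ is a product of copies of $ab$ and $v$. At most one copy of $v$ occurs, since $assb$ has length $2n-2$.

Let $m(\cdot)$ count the factors $aa$ and $bb$ in a word. In such a product all junctions are $ba$, so $m(assb)\le m(v)$. On the other hand,
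$$m(assb)=m(v)+m(s)+e,$$
where $e=1$ if $s$ begins and ends with the same letter, and $e=0$ otherwise. Hence $s=(ba)^j$ or $s=(ab)^j$ for some $j\ge1$.

In the first case $v$ is a power of $ab$, which was excluded. In the second case $assb$ begins with $aa$ and ends with $bb$, so the product must both begin and end with $v$. This is impossible with a single copy of $v$, because $2n-2>n$. Thus $A=1$. ◇
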